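# Radiation-free dark soliton creation in Bose-Einstein condensates with arbitrarily coarse optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved, for the one-dimensional Gross-Pitaevskii equation, that density engineering followed by two phase imprints can produce exactly one dark soliton of any prescribed velocity, including zero, with no phonons and no second soliton. The light patterns may be smooth on a scale arbitrarily larger than the healing length, at the price of a waiting time polynomial in that scale. If the patterns must be strictly band-limited, at any cutoff, the residual energy can be made smaller than any prescribed inverse power of the waiting time.

---

A dark soliton in a Bose-Einstein condensate is about one healing length wide, which is often less than the available optics can resolve. The first experiments used phase imprinting and produced moving solitons together with sound [1,2]. Carr, Brand, Burger and Sanpera [3] showed numerically that a standing soliton results if a density notch is prepared before the imprint. Their patterns are as narrow as the healing length, and even so 39% of the deformation energy goes into phonons and 1.5% into a second soliton. Combined phase and density engineering was studied further in Ref. [4] and realized by Fritsch *et al.* [5]. Inverse scattering can select a phase step that yields a given soliton, but other excitations accompany it [6]. Dark-state methods require additional internal levels [7].

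The strongest rigorous results come from control theory. On a ring, Nersesyan [8] has shown that any state can be approximated using three smooth potentials with time-dependent amplitudes. It can be reached exactly once two nonsmooth potentials are added. These theorems cover general targets and arbitrarily short times. However, they do not bound the amplitudes, and the exact one uses patterns with no finite resolution. In a different direction, modulation theory predicts that a soliton changes its depth, and can turn black, on crossing a hydrodynamic wave [9,10]. For grey solitons driven by a slowly varying momentum field, Holmer and Malik [11] proved that a change of depth leaves sound behind. Below, the mechanism of Ref. [9] is turned into an exact method that leaves no sound and needs no fine structure in the light.

Let lengths be measured in units of $\hbar/mc_s$, energies in units of the chemical potential, and the density in units of its background value. In the quasi-one-dimensional regime the condensate obeys

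$$i\psi_t=-\tfrac12\psi_{xx}+(|\psi|^2-1+V)\psi . \tag{1}$$

The condensate is taken to be infinitely long, with $|\psi|\to1$ as $x\to\pm\infty$. For $V=0$ the soliton of velocity $v\in(-1,1)$ is $S_v(x-vt)$, where

$$S_v(x)=B\tanh(Bx)+iv,\qquad B=\sqrt{1-v^2}. \tag{2}$$

The standing soliton is $S_0=\tanh x$. Free evolution conserves

$$E[\psi]=\tfrac12\int\left[|\psi_x|^2+(|\psi|^2-1)^2\right]dx , \tag{3}$$

and $E[S_v]=E_s=4B^3/3$. As in Ref. [3], unwanted excitations are measured by $E-E_s$ and phase imprints are treated as instantaneous.

We consider the following sequence. The atoms are condensed into the ground state $a(x)>0$ of a potential $V_0(x)$. The potential is switched off and a phase $\phi_0(x)$ is imprinted. After free evolution $G_T$ for a time $T$, a second phase $\phi_1(x)$ is imprinted. The final state is

$$\psi_f=e^{i\phi_1}\,G_T\!\left[e^{i\phi_0}a\right]. \tag{4}$$

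Two results are proved.

**(A)** *Fix $v\in(-1,1)$ and an integer $k_0\ge1$. There are constants $C$ and $q$ such that, for every sufficiently large length $\ell$, there exist smooth patterns $V_0,\phi_0,\phi_1$ and a time $T\in[\ell,\ell^q]$ for which $\psi_f=S_v$ exactly. For $j=0,1$ and $1\le k\le k_0$, the patterns satisfy*

$$-\frac C\ell\le V_0\le\frac34+\frac C\ell,\qquad |\phi_j'|\le2+\frac C\ell,\qquad |\partial_x^kV_0|+|\partial_x^k\phi_j'|\le \frac{C}{\ell^{k}}. \tag{5}$$

**(B)** *Fix in addition a cutoff $K>0$ and an integer $N\ge1$. The construction, with $q$ depending on $N$, can be arranged so that the following holds for large $\ell$. If the three patterns are passed through a fixed smooth filter that removes all wavenumbers above $K$, then*

$$\sup_x|\psi_f-S_v|+\big|E[\psi_f]-E_s\big|\le T^{-N}. \tag{6}$$

The second pulse cannot be dropped from (A). Without it, running the free evolution backward shows that $e^{i\phi_0}a$ must already be a translate of $S_v$. For $v=0$ this is impossible, because a ground state has no node. For $v\ne0$ it forces $V_0$ to have the width of the soliton.

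The patterns are found by time reversal. A smooth kick, applied far from a perfect soliton, launches a rarefaction wave, in which the soliton becomes wide and shallow. We must show that nothing on the scale of the healing length survives. The resulting state can then be prepared with coarse optics and run backward. It suffices to produce $\bar S_v=S_{-v}$ for $-1<v\le0$, since reflection and a constant phase give the other velocities. From now on $v\le0$.

The first step separates the soliton from its background exactly. Let $(R,u)$ solve the Kaup-Boussinesq system

$$R_t+(Ru)_x=\tfrac14u_{xxx},\qquad u_t+uu_x+R_x=0, \tag{7}$$

with $R-1$ and $u$ in every Sobolev space $H^k$. Set

$$s=v-u/2,\qquad c=v+u/2,\qquad Q=R-s^2 .$$

Let real functions $\alpha$ and $w$ evolve by

$$\alpha_t=1-R-\tfrac12u^2,\qquad w_t+(cw)_x=\tfrac14u_{xx}, \tag{8}$$

and suppose that at one time

$$\alpha_x=u,\qquad w_x+w^2=Q. \tag{9}$$

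Then Eqs. (9) hold at all times, and

$$\Psi=e^{i\alpha}(w+is),\qquad |\Psi|^2=R-w_x, \tag{10}$$

solves Eq. (1) with $V=0$. With $w=\chi_x/\chi$, the equations for $w$ are Kaup's Lax pair [12]. Transformations between Eq. (7) and the nonlinear Schrödinger equation are known [13], and a Darboux transformation has been used similarly for Korteweg-de Vries rarefaction waves [14].

To verify the claim, note that $\alpha_x-u$ is independent of time. Equation (7) gives

$$R_t+cR_x+u_xR=\tfrac14u_{xxx}+sR_x,\qquad (s^2)_t+c(s^2)_x+u_xs^2=sR_x .$$

Thus $Q$ solves $y_t+cy_x+u_xy=u_{xxx}/4$. By Eq. (8) so does $w_x+w^2$, and the two remain equal. With $z=w+is$, Eq. (1) now reduces to

$$i\left(z_t+uz_x+\tfrac12u_xz\right)+\tfrac12z_{xx}+w_xz=0 .$$

The imaginary part is the second of Eqs. (8). Since $w_{xx}+2ww_x=Q_x$, the real part is the second of Eqs. (7). For the data used below, $\Psi(t)-\Psi(0)$ is continuous in every $H^k$. Bounded solutions of this class are unique by Gronwall's inequality in $L^2$, so $\Psi$ is the free evolution of its initial value.

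Next the kick is chosen. Put $b=1/\ell$ and $\epsilon=b^p$, where $p$ is a large integer fixed at the end. The letters $C,C_k$ denote constants independent of $b$ and $\epsilon$. A factor $\epsilon^{1/2}b^{-C}$ can therefore be made smaller than any given power of $b$. The $L^r$ norm is written $\|\cdot\|_r$.

Let $h$ be a smooth nondecreasing function with $h=0$ for $X\le1$ and $h=1$ for $X\ge2$. Define

$$U(X)=2(1+v-b^2)\,h(X)\,[1-h(b^7X)], \tag{11}$$

so that $-Cb^7\le U'\le C$. At $t=0$ take $u=U(\epsilon x)$ and $\alpha=\int_0^xu\,dy$, and set

$$w=\begin{cases}B\tanh Bx,&x\le1/\epsilon,\\ \sqrt{|S_v|^2-s^2},&x>0,\end{cases}\qquad R=|S_v|^2+w_x .$$

The two expressions for $w$ agree where both apply. Since $-1+b^2\le s\le v$, the radicand is at least $b^2/2$ for $x\ge1/\epsilon$. Equations (9) hold by construction. Moreover $\Psi(x,0)=e^{i\theta}S_v$, where $\theta=0$ for $x\le1/\epsilon$ and otherwise

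$$\theta(x)=\int_0^xU(\epsilon y)\,dy+\arcsin\frac{v-U(\epsilon x)/2}{|S_v|}-\arcsin\frac{v}{|S_v|}. \tag{12}$$

Hence $|\theta'|\le2$ and $\|\partial_x^k\theta'\|_r\le\epsilon^{k-1/2}b^{-C_k}$ for $k\ge1$ and $r=2,\infty$.

The essential point is that $R=1$ for $x\le1/\epsilon$, so the core of the soliton is absent from $(R,u)$. In the slow variables $X=\epsilon x$ and $\tau=\epsilon t$, the initial data satisfy $\|R-1\|_{H^k}\le\epsilon b^{-C_k}$. The right-hand side of the first of Eqs. (7) becomes $\epsilon^2u_{XXX}/4$.

Consider first the dispersionless solution $(R^0,u^0)$ with data $(1,U)$, following Lax [15]. The Riemann invariants $r_\pm=u^0/2\pm\sqrt{R^0}$ are constant along the characteristics $dX/d\tau=(3r_\pm+r_\mp)/2$. On the characteristic starting at $\zeta$ they equal $\pm1+U(\zeta)/2$. Therefore

$$1\le r_+\le2+v,\qquad -1\le r_-\le v-b^2,$$

and $d=r_+-r_-=2\sqrt{R^0}$ lies in $[1,3]$. Along either family, the Jacobian $J=\partial X/\partial\zeta$ obeys $\dot J=\frac34U'(\zeta)+\frac12J\partial_Xr_\mp$, while $\dot d=-d\,\partial_Xr_\mp$. It follows that

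$$J\sqrt d=\sqrt2+\tfrac34U'(\zeta)\int_0^\tau\sqrt d\;d\tau'. \tag{13}$$

Up to $\bar\tau=27b^{-6}$ this gives $J\ge1/2$ and $|\partial_Xr_\pm|=|U'|/2J\le C/(1+\tau)$, so no shock forms. Two characteristics through the same point start at $\zeta_+\le\zeta_-\le\zeta_++C\bar\tau$. Since $U'\ge-Cb^7$, this implies $d\le2+Cb$. Thus, for $\tau\le\bar\tau$,

$$\begin{gathered}\tfrac14\le R^0\le1+Cb,\qquad 0\le u^0\le2,\qquad \|R^0_X\|_\infty+\|u^0_X\|_\infty\le\frac{C_0}{1+\tau},\\ Q^0=R^0-(v-u^0/2)^2=(r_+-v)(v-r_-)\ge b^2 .\end{gathered} \tag{14}$$

The soliton crosses the rarefaction wave before $\bar\tau$. To see this, let $\dot Y=v+u^0(Y,\tau)/2$ with $Y(0)=0$. Let $\zeta(\tau)$ be the starting point of the minus characteristic through $Y(\tau)$. The path outruns this characteristic at the rate

$$\gamma=v-r_-=1+v-U(\zeta)/2\in[b^2,1],$$

so $J\dot\zeta=\gamma$. While $\zeta\le2$ one has $U'(\zeta)\ge0$, and Eq. (13) gives $J\le2+\frac32U'\tau$. Since $\dot\gamma=-U'\dot\zeta/2$, we obtain $\gamma+3\tau\dot\gamma\le2\dot\zeta$. For $\tau\ge1$ this yields $\frac{d}{d\tau}(\tau^{1/3}\gamma)\le\frac23\dot\zeta$, and hence $\tau^{1/3}\gamma\le7/3$.

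As $\gamma\ge b^2$, the label $\zeta$ must reach $2$ at a time $\tau_*<\bar\tau$. Also $\tau_*\ge1$, because $\dot\zeta\le2$. At that time $\gamma=b^2$, so $Q^0(Y(\tau_*),\tau_*)\le2b^2$. We set $T=\tau_*/\epsilon$, which lies between $\epsilon^{-1}$ and $\epsilon^{-2}$.

Dispersion is now restored. Equation (7) is locally well posed for $(R-1,u)\in H^{\sigma-1}\times H^\sigma$ with $\sigma>3/2$ [16]. It is therefore enough to derive bounds uniform in $\epsilon$, in the manner of Grenier [17]. Work in the slow variables, and assume provisionally that

$$\tfrac18\le R\le2,\qquad \Lambda\equiv\|R_X\|_\infty+\|u_X\|_\infty+\epsilon^2\|u_{XXX}\|_\infty\le\frac{2C_0}{1+\tau}. \tag{15}$$

Write $R_j=\partial_X^j(R-1)$ and $u_j=\partial_X^ju$, and define

$$I_j=\tfrac12\int\left(R_j^2+Ru_j^2+\tfrac{\epsilon^2}4u_{j+1}^2\right)dX,$$

$$F_j=-[\partial_X^j,u]R_X-[\partial_X^j,R]u_X,\qquad P_j=-[\partial_X^j,u]u_X .$$

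On differentiating $I_j$ and integrating by parts, the terms of highest order cancel:

$$\dot I_j=\int\Big[\tfrac12u_XR_j^2+R_XR_ju_j+\tfrac{\epsilon^2}8\big(u_{XXX}u_j^2-u_Xu_{j+1}^2\big)+R_jF_j+Ru_jP_j+\tfrac{\epsilon^2}4u_{j+1}\partial_XP_j\Big]dX. \tag{16}$$

Use $\partial_XP_j=P_{j+1}+u_Xu_{j+1}$ and Moser's inequality [18],

$$\|[\partial^j,f]g'\|_2\le C_j\left(\|f'\|_\infty\|\partial^jg\|_2+\|g'\|_\infty\|\partial^jf\|_2\right).$$

They give $|\dot I_j|\le C_j\Lambda I_j$. By Eq. (15), $\int\Lambda\,d\tau\le C\ln(1/b)$, so for every $k$

$$\|(R-1,u)\|_{H^k(dX)}\le b^{-C_k}. \tag{17}$$

The same argument without dispersion gives this bound for $(R^0,u^0)$.

To compare solutions, let $(\tilde R,\tilde u)=(R+\delta R,u+\delta u)$ satisfy the same system with an extra source $f$ on the right of its first equation. Set

$$D=\tfrac12\int\left(\delta R^2+\tilde R\,\delta u^2+\tfrac{\epsilon^2}4\delta u_X^2\right)dX .$$

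Integration by parts, with $\int\delta u^2\,\delta u_{XXX}=\int\delta u_X^3$, gives

$$\dot D=\int\Big[-u_X\big(\tfrac12\delta R^2+\tilde R\,\delta u^2+\tfrac{3\epsilon^2}8\delta u_X^2\big)+\tfrac{\epsilon^2}4u_{XXX}\,\delta u^2+f\big(\delta R+\tfrac12\delta u^2\big)\Big]dX. \tag{18}$$

Take $(\tilde R,\tilde u)=(R^0,u^0)$, for which $f=-\epsilon^2u^0_{XXX}/4$ and $D(0)\le\epsilon^2b^{-C}$. Gronwall's inequality gives $D\le\epsilon^2b^{-C}$. Interpolation with the $H^3$ bound (17) then gives

$$\|(R-R^0,u-u^0)\|_{W^{1,\infty}}\le\epsilon^{1/2}b^{-C}. \tag{19}$$

For large $p$, Eqs. (14), (17) and (19) imply the assumptions (15) with room to spare. By continuity, the solution exists up to $\tau_*$ and obeys all these bounds.

It remains to control $w$. Let $\dot Z=v+u(Z,\tau)/2$ with $Z(0)=0$. Gronwall's inequality gives $|Z-Y|\le\epsilon^{1/2}b^{-C}$. Along $Z$, Eq. (8) reads $\dot w=-u_Xw/2+\epsilon u_{XX}/4$. Since $w$ starts from zero there, $|w|\le\epsilon b^{-C}$ along the path.

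Return to the variable $x$ at time $T$, and put $x_*=Z(\tau_*)/\epsilon$. For any fixed $k_1$ and large enough $p$, we have shown that

$$\tfrac12b^2\le Q\le2,\qquad Q(x_*)\le3b^2,\qquad |w(x_*)|\le b^2,\qquad \|Q^{(k)}\|_r\le C_kb^{k+3} \tag{20}$$

for $1\le k\le k_1$ and $r=2,\infty$. The last bound also holds for $R$ and $u$. We claim that Eqs. (20) and $w'=Q-w^2$ alone imply

$$|w|\le\sqrt2,\qquad \|w^{(k)}\|_r\le C_kb^{k+1-1/r}\quad(1\le k\le k_1). \tag{21}$$

On the interval $|x-x_*|\le2/b$ one has $Q=\kappa^2+O(b^3)$, where $\kappa=\sqrt{Q(x_*)}$. Rescaling by $b$ gives $w=\kappa\tanh[\kappa(x-x_*)]+O(b^2)$ there. Thus $w>b/2$ at the right endpoint and $w<-b/2$ at the left one. Now $w'>0$ wherever $|w|=b/2$, and $w'\le0$ wherever $|w|\ge\sqrt2$. Consequently $b/2\le w\,\mathrm{sgn}(x-x_*)\le\sqrt2$ outside the interval. It follows that

$$\exp\Big(-2\int_y^xw\Big)\le Ce^{-b|x-y|}\quad\text{for $y$ between $x_*$ and $x$.} \tag{22}$$

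By Young's inequality, any solution of $g'+2wg=f$ therefore obeys

$$\|g\|_r\le C\left(b^{-1/r}|g(x_*)|+b^{-1}\|f\|_r\right).$$

Apply this to $g=w^{(k)}$, for which $f=Q^{(k)}-\sum_{i=1}^{k-1}\binom ki w^{(i)}w^{(k-i)}$. Differentiating the Riccati equation at $x_*$ gives $w^{(k)}(x_*)=O(b^{k+1})$. Equation (21) follows by induction on $k$.

Take $k_1=k_0+3$. By Eq. (10), $|\Psi(x,T)|^2=R+O(b^2)\ge1/4-Cb$. The state has no node and can be written $\Psi(x,T)=a\,e^{i\Phi}$, with

$$a^2=R-w',\qquad \Phi'=u+\frac{ws'-sw'}{a^2}.$$

The required patterns are

$$V_0=1-a^2+\frac{a''}{2a},\qquad \phi_0=-\Phi,\qquad \phi_1=\theta . \tag{23}$$

They satisfy Eq. (5), by Eqs. (12), (14) and (19)–(21).

The function $a$ is a positive stationary state in $V_0$. It is also the ground state. Indeed, for $\mathcal F[\psi]=E[\psi]+\int V_0(|\psi|^2-1)\,dx$, integration by parts gives the identity [19]

$$\mathcal F[af]-\mathcal F[a]=\tfrac12\int\left[a^2|f'|^2+a^4(1-|f|^2)^2\right]dx\ge0 .$$

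Finally, $\bar\Psi(x,T-t)$ is a free solution that starts from $e^{i\phi_0}a$ and ends at $e^{-i\theta}\bar S_v$. The second pulse converts it into $\bar S_v$. This proves (A), with $q=2p$.

An exact construction would be of little use if it depended on minute Fourier components beyond the aperture. Result (B) excludes this. Let $\Pi_K$ be convolution with $K\varrho(Kx)$, where $\varrho$ is a real Schwartz function whose Fourier transform is supported in $[-1,1]$ and equals $1$ near the origin. For $k\ge1$, Plancherel's theorem and Young's inequality give

$$\|(1-\Pi_K)f\|_{H^n}\le C_kK^{-k}\|f^{(k)}\|_{H^n},\qquad \|(\Pi_Kf)^{(k)}\|_r\le C_kK^{k-1}\|f'\|_r. \tag{24}$$

We may assume $k_0\ge9$. Constants may now depend on $K$.

We first show that the filter changes the patterns by less than any prescribed power of $\epsilon$. At time $T$ introduce $\hat R=\Pi_bR$ and $\hat\alpha=\Pi_b\alpha$, and form $\hat u=\hat\alpha'$, $\hat s$ and $\hat Q$ from them. By Eqs. (17) and (24), $\hat R$ and $\hat\alpha$ differ from $R$ and $\alpha$ by at most $\epsilon^jb^{-C_j}$ in $H^9$, for every $j$. By the second of Eqs. (24), $\hat Q$ satisfies Eq. (20) for all $k$ at once, with a single value of $p$.

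Let $\hat w'=\hat Q-\hat w^2$ with $\hat w(x_*)=w(x_*)$. Then $\hat w$ obeys Eq. (21) for all $k$. Also

$$(w-\hat w)'+(w+\hat w)(w-\hat w)=Q-\hat Q,$$

so Eq. (22) and differentiation give $\|w-\hat w\|_{H^9}\le\epsilon^jb^{-C_j}$.

The patterns (23) built from $e^{i\hat\alpha}(\hat w+i\hat s)$ are therefore within $\epsilon^jb^{-C_j}$ of $V_0$ and $\phi_0$ in $H^6$. By Eq. (24), $\Pi_K$ changes these auxiliary patterns by $O(b^k)$ for every $k$. Equation (24) applies directly to $\theta$. Altogether,

$$\|(1-\Pi_K)(V_0,\phi_0,\phi_1)\|_{H^6}\le\epsilon^jb^{-C_j}+C_kb^k .$$

Put $M=4N+10$. Choose $j=M+2$, then $p\ge C_j$, and then $k=p(M+1)$. The right-hand side is then $O(\epsilon^{M+1})$.

The linearization of the stationary equation at $a$ is

$$\left(-\tfrac12\partial_x^2+a^2-1+V_0\right)+2a^2 .$$

The bracket is nonnegative because it annihilates $a>0$. The operator is thus at least $1/3$, and its inverse is uniformly bounded on $H^6$. The contraction principle gives a smooth positive solution for the potential $\Pi_KV_0$, within $O(\epsilon^{M+1})$ of $a$ in $H^6$. By the identity above it is the ground state. The complex conjugate of the state prepared with filtered light is therefore

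$$\tilde\Psi(x,T)=e^{i\alpha}(w+is+\omega),\qquad \|\omega\|_{H^6}\le\eta\equiv\epsilon^M, \tag{25}$$

with $\omega$ in every $H^k$.

This state can again be written in the form (10), with $\tilde\alpha=\alpha+\beta$ and a slightly different constant $\tilde v=v+\nu$. We need $\tilde w+i\tilde s=(w+is+\omega)e^{-i\beta}$ with $\tilde s=\tilde v-\tilde\alpha'/2$. The imaginary part of this condition is

$$\beta'-2w\beta=2\nu+\mathcal N,\qquad \mathcal N=2w(\sin\beta-\beta)+2s(1-\cos\beta)-2\,\mathrm{Im}(\omega e^{-i\beta}). \tag{26}$$

Let $n=\exp(-2\int_{x_*}^xw)$. Given a bounded $\mathcal N$, fix $\nu$ by $\int n(2\nu+\mathcal N)\,dx=0$, and set

$$\beta=\frac1n\int_{-\infty}^xn(2\nu+\mathcal N)\,dy=-\frac1n\int_x^\infty n(2\nu+\mathcal N)\,dy .$$

Then $|\nu|\le\|\mathcal N\|_\infty/2$, and Eq. (22) gives $\|\beta\|_\infty\le C\|\mathcal N\|_\infty/b$. Now $\mathcal N=O(\beta^2+\eta)$, with Lipschitz constant $O(|\beta|+\eta)$, and $\eta\ll b^2$. The map is therefore a contraction, and its fixed point satisfies $|\nu|+\|\beta\|_\infty\le C\eta/b$.

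Differentiating Eq. (26) gives

$$\beta''-2\tilde w\beta'=2w'\sin\beta+2s'(1-\cos\beta)-2\,\mathrm{Im}(\omega'e^{-i\beta}).$$

The right-hand side is $O(\eta/b)$ in $L^2$. Since $\tilde w-w=O(\eta/b)$, Eq. (22) holds for $\tilde w$ with $b/2$ in place of $b$. Integrating inward from $\pm\infty$, where $\beta'$ is bounded, gives $\|\beta'\|_2\le C\eta/b^2$. Further differentiation gives the same bound in $H^6$. Hence $\tilde u=u+\beta'$ and $\tilde R=|\tilde\Psi|^2+\tilde w'$ satisfy Eq. (9) at time $T$, with

$$\|\tilde R-R\|_{H^5}+\|\tilde u-u\|_{H^6}\le C\eta/b^2 .$$

Now evolve $(\tilde R,\tilde u)$ by Eq. (7) from $T$ back to $0$. As $M\ge10$, its data obey $I_j\le b^{-C}$ for $j\le5$ in the slow variables. Under the assumptions (15), Eq. (16) propagates these bounds, and Eq. (18) with $f=0$ gives $D\le\eta^2b^{-C}$. Interpolation between $L^2$ and $H^5$ yields

$$\|(\tilde R-R,\tilde u-u)\|_{W^{2,\infty}}\le\eta^{1/2}b^{-C}.$$

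This again confirms Eq. (15) on the whole interval.

By Eq. (8), the difference $g=\tilde w-w$ obeys

$$g_t+(\tilde cg)_x=-[(\tilde c-c)w]_x+\tfrac14(\tilde u-u)_{xx}.$$

Both $w$ and $w_x$ are uniformly bounded at all times, because a solution of $w_x=Q-w^2$ on the whole line with $Q\le2$ must satisfy $|w|\le\sqrt2$. Integrating along characteristics, and integrating the first of Eqs. (8) directly, gives

$$|\tilde w-w|+|\tilde\alpha-\alpha|\le T\eta^{1/2}b^{-C}\le\eta^{1/2}\epsilon^{-2}$$

for large $p$. Equation (9) gives the same order for their $x$ derivatives. Thus at $t=0$ both $\tilde\Psi-\Psi$ and its derivative are uniformly $O(\eta^{1/2}\epsilon^{-2})$. The final state $e^{i\Pi_K\theta}\,\overline{\tilde\Psi}(x,0)$ differs from $\bar S_v$ by the same order.

The energy is obtained from conservation. Since $E[\Psi]\le\epsilon^{-2}$, Eq. (25) gives $|E[\tilde\Psi]-E[\Psi]|\le C\eta/\epsilon$ at time $T$, and hence at all times. A pulse $\phi$ adds the energy

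$$\int\left[\phi'\,\mathrm{Im}(\bar\psi\psi_x)+\tfrac12\phi'^2|\psi|^2\right]dx .$$

Replacing $\theta$ by $\Pi_K\theta$ changes this by $O(\eta/\epsilon)$. Replacing the ideal state by the perturbed one changes it by $O(\eta^{1/2}\epsilon^{-4})$, because $|\theta'|\le2$ and $\|\theta'\|_1\le\epsilon^{-2}$. The ideal final energy is exactly $E_s$. The left-hand side of Eq. (6) is therefore at most

$$C\eta^{1/2}\epsilon^{-4}=C\epsilon^{2N+1}\le T^{-N},$$

which proves (B). From Eq. (25) onward only the smoothness and size of $\omega$ were used. The tolerance to other smooth errors in the prepared state is thus also an inverse power of $T$.

The method has costs. The waiting time and the overall extent of the patterns grow as powers of $\ell$, and the exponent $q$ has not been evaluated or optimized. The imprinted velocities are at most about twice the speed of sound, but the total imprinted phase grows with the extent of the pattern. Walls, finite pulse duration and fluctuations beyond mean-field theory are not included, and no estimate is offered for a particular apparatus. The design itself is simple: the second pulse is given by Eq. (12), and the other two patterns follow from Eq. (23) after one integration of the free equation.

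In conclusion, one additional phase imprint removes both the phonon contribution and the need to resolve the healing length from phase and density engineering. A wide, shallow soliton is prepared on a smooth compression wave, which sharpens it. The remaining flow is then brought to rest by a pulse that acts only far from the core. The result is exactly one dark soliton, standing or moving at any chosen subsonic velocity, and it survives a strict aperture with an error below any prescribed inverse power of the waiting time.

---

[1] S. Burger *et al.*, Phys. Rev. Lett. **83**, 5198 (1999).

[2] J. Denschlag *et al.*, Science **287**, 97 (2000).

[3] L. D. Carr, J. Brand, S. Burger, and A. Sanpera, Phys. Rev. A **63**, 051601(R) (2001); e-print cond-mat/0011397.

[4] S. Burger, L. D. Carr, P. Öhberg, K. Sengstock, and A. Sanpera, Phys. Rev. A **65**, 043611 (2002).

[5] A. R. Fritsch, M. Lu, G. H. Reid, A. M. Piñeiro, and I. B. Spielman, Phys. Rev. A **101**, 053629 (2020).

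[6] B. Wu, J. Liu, and Q. Niu, Phys. Rev. Lett. **88**, 034101 (2002).

[7] G. Juzeliūnas, J. Ruseckas, P. Öhberg, and M. Fleischhauer, e-print arXiv:0710.1702; Y. Braver *et al.*, e-print arXiv:2603.28876.

[8] V. Nersesyan, e-prints arXiv:2611.29575 and arXiv:2611.29569. See also R. Buffe, A. Duca, and T. Robert, e-print arXiv:2611.33122. Time reversal, and free evolution between two phase multiplications, are standard devices in this literature.

[9] P. Sprenger, M. A. Hoefer, and G. A. El, Phys. Rev. E **97**, 032218 (2018).

[10] S. K. Ivanov and A. M. Kamchatnov, e-print arXiv:2208.12283.

[11] J. Holmer and N. Malik, e-print arXiv:2611.40193.

[12] D. J. Kaup, Prog. Theor. Phys. **54**, 396 (1975).

[13] D. E. Pelinovsky, J. Springael, F. Lambert, and I. Loris, J. Phys. A **30**, 8705 (1997).

[14] A. Mucalica and D. E. Pelinovsky, e-print arXiv:2207.01040.

[15] P. D. Lax, J. Math. Phys. **5**, 611 (1964).

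[16] J. Angulo Pava, Adv. Differential Equations **4**, 457 (1999); reviewed by C. Klein and J.-C. Saut, EMS Surv. Math. Sci. **12**, 215 (2025).

[17] E. Grenier, Proc. Amer. Math. Soc. **126**, 523 (1998).

[18] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables* (Springer, New York, 1984).

[19] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
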